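# Finite Group Actions on Definite 4-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connected sums of complex projective planes carry many finite group actions assembled from linear pieces. We show that, for groups of odd order, these examples account for every representation on cohomology induced by a smooth action. This solves the homological Nielsen realization problem for $\#^n\mathbb{CP}^2$ in odd order. We also prove that finite groups acting smoothly on definite 4-manifolds satisfy Jordan's theorem with a constant independent of the manifold.

## 1. Introduction

The connected sums $\#^n\mathbb{CP}^2$ are among the simplest smooth 4-manifolds, and their symmetries have long been a testing ground for equivariant gauge theory (see Hambleton and Lee [12], Hambleton and Tanase [13], Anvari and Hambleton [1]). Every isometry of their intersection form is induced by a diffeomorphism. The *homological Nielsen realization problem* asks which finite groups of isometries lift to groups of diffeomorphisms. In this paper we solve it for all groups of odd order.

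The finite groups that act are known for $n=0$ (Chen, Kwasik and Schultz [7]) and $n=1$ (Hambleton and Lee [11], Wilczyński [18]). McCooey [14] treated homologically trivial actions. For arbitrary $n$, Hambleton and Tanase [13] showed that a smooth action of a *cyclic* group of odd order has the same permutation representation as an equivariant connected sum of linear actions. More recently, Pesikoff [17] gave examples and obstructions for other groups, and showed that a random finite group of isometries is not realized.

By a *definite manifold* we mean a closed, connected, oriented, smooth 4-manifold $X$ with $H_1(X;\mathbb Z)=0$ and negative definite intersection form, possibly of rank zero. All actions are smooth, effective and orientation-preserving.

A *linear model* for $G$ is built from a linear action on $S^4$ or $\overline{\mathbb{CP}}{}^2$ by repeating the following step. Choose a point $x$, with stabilizer $H$, and form an equivariant connected sum along the orbit $Gx$ with $G\times_H\overline{\mathbb{CP}}{}^2$, where $H$ acts linearly.

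**Theorem A.** *Let a finite group $G$ of odd order act on a definite manifold $X$. Then $G$ is isomorphic to a subgroup of $PU(3)$, and there is a linear model $X'$ with a $G$-equivariant isometry $H^2(X;\mathbb Z)\cong H^2(X';\mathbb Z)$.*

**Remark 1.1.** The conclusion does not follow from its cyclic case. Section 6 gives infinitely many groups of isometries that are not realized, although each of their cyclic subgroups is.

For groups of even order we do not obtain an exact classification, but we determine their structure up to bounded index.

**Theorem B.** *There is a constant $C$ such that every finite group acting on any definite manifold has an abelian subgroup of index at most $C$ generated by two elements.*

Mundet i Riera [15] proved such a bound for each closed 4-manifold of nonzero Euler characteristic, with a constant depending on the manifold. No uniform bound holds for indefinite manifolds, since every finite group acts freely on some closed simply connected 4-manifold.

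**Corollary C.** *A group of odd order of isometries of $H^2(\#^n\overline{\mathbb{CP}}{}^2;\mathbb Z)$ lifts isomorphically to a group of diffeomorphisms if and only if it is induced by a linear model. Only finitely many non-abelian finite simple groups act on definite manifolds, all ranks taken together.*

A related idea appears in Anvari and Hambleton [1]. They rule out an action by showing that its invariant spheres cannot occupy the required positions relative to a diagonal basis of the intersection form. We consider all the invariant basis classes at once, and show that they must be arranged in a tree. A centre of the tree is preserved by the normalizer, and the tree tells us how to assemble the model.

For cyclic groups of odd order, such a tree was found in the Yang–Mills moduli space in [12, 13]. We obtain it from equivariant Dirac indices, which avoids equivariant transversality. Our quadratic relation in Lemma 2.3 is a $K$-theoretic counterpart of relations found by Baraglia [4] for families of definite manifolds.

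Section 2 attaches a projective representation to each invariant basis class, and Section 3 constructs the tree. We prove Theorem A in Section 4 and Theorem B in Section 5.

## 2. Equivariant Dirac Indices

**Conventions.** Throughout, $X$ is a definite manifold. By Donaldson's theorem [8], $H^2(X;\mathbb Z)$ has a basis $\{e_i\}_{i\in I}$ with $e_i\cdot e_j=-\delta_{ij}$, unique up to signs and order. A group $G$ acting on $X$ therefore permutes $I$. We write $G_i$ for a stabilizer, and $I^H$, $I^g$ for fixed sets. For a group of odd order, we choose the signs so that it permutes the $e_i$. Let $L_i$ be the line bundle with $c_1(L_i)=e_i$.

Groups of odd order are solvable, by Feit and Thompson. They have no irreducible representations of degree two, and they are not unions of three proper subgroups. A subgroup of $SO(4)$ of odd order lies in a maximal torus.

We begin with some Smith theory (compare Edmonds [9]).

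**Lemma 2.1.**

1. *If $g\ne1$ has odd order, then $X^g$ is a disjoint union of points and 2-spheres, and $\chi(X^g)=2+|I^g|$.*
2. *If $g$ has order 4, then every surface in $X^g$ is a sphere.*
3. *If $A\neq 1$ is an elementary abelian $p$-group, $p$ is odd and $I^A=\emptyset$, then $X^A$ consists of two points or one sphere.*

*Proof.* Let $z$ have prime order $p$ and $X^z\neq\emptyset$. The equivariant Tate cohomology of $X$ equals that of $X^z$ [6, VII.10]. Its spectral sequence has terms $\widehat H^a(\langle z\rangle;H^b(X;\mathbb Z))$. A fixed point splits off the rows $b=0,4$, so the sequence degenerates. In odd degree we obtain
$$H^1(X^z;\mathbb F_p)\cong \widehat H^1(\langle z\rangle;H^2(X;\mathbb Z)),$$
equivariantly for the centralizer of $z$. The right side has a basis indexed by those $i$ with $ze_i=-e_i$.

For odd $p$ there are no such indices and the fixed surfaces are orientable, so they are spheres. A surface in $X^g$ is a component of $X^z$ for a power $z$ of prime order. Together with the Lefschetz formula, this proves (1).

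For (2), take $z=g^2$. Then $g$ fixes none of these indices, so $H^1(X^z;\mathbb F_2)$ is a free module over $\mathbb F_2[\langle g\rangle/\langle z\rangle]$. A surface fixed by $g$ contributes a direct summand with trivial action, which must be zero.

For (3), each orbit in $I$ contributes the cohomology of a proper subgroup to the Borel spectral sequence of $A$, and this vanishes after localization. Hence the total mod $p$ Betti number of $X^A$ is at most 2. Also $\chi(X^A)\equiv 2+|I|\equiv2 \pmod p$. ∎

Call a virtual character *positive* if its restriction to each subgroup contains each linear character of that subgroup with non-negative multiplicity. If every irreducible character of the group is induced from a linear character, as for nilpotent groups, then a positive virtual character is a character. Restricting to cyclic subgroups shows that a positive virtual character of degree 0 is zero. One of degree 1 has norm 1, and so is a linear character.

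The following known result (see Fang [10], Baraglia [3]) is our only further input from gauge theory.

**Theorem 2.2.** *Let a finite group $\Gamma$ act on $X$, possibly with a kernel, and on a spin$^c$ structure. Then minus the equivariant index of the Dirac operator is positive.*

*Proof.* Since $b_1=b_2^+=0$, finite-dimensional approximation of the monopole map [5] gives an $S^1\times\Gamma$-map $(V\oplus U)^+\to(W\oplus U)^+$. Here $S^1$ acts by scalars on $V,W$ and trivially on $U$, the index is $V-W$, and the map on $S^1$-fixed sets is induced by a linear isomorphism.

Let $\lambda$ be a linear character of $K\le\Gamma$. Take fixed sets for $\{(\lambda(k)^{-1},k)\}$. We obtain an $S^1$-map $(V_\lambda\oplus U^K)^+\to(W_\lambda\oplus U^K)^+$ of degree $\pm1$ on fixed sets. The Borsuk–Ulam theorem for $S^1$ gives $\dim V_\lambda\le\dim W_\lambda$. ∎

Let $H$ have odd order, and let $\mathfrak s_0$ be the spin$^c$ structure with $c_1=-\sum e_i$. The obstruction to lifting the action to an invariant line bundle or spin$^c$ structure lies in $H^2(H;S^1)$, which is killed by $|H|$. So there is a central extension $\Gamma\to H$ of odd order acting on $\mathfrak s_0$ and on any given finite set of invariant line bundles, including $L_i$ for $i\in I^H$.

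For $m\in\mathbb Z^{I^H}$, let $\rho_m$ be minus the index for $\mathfrak s_0\otimes\bigotimes L_i^{m_i}$. It is positive, and
$$\deg\rho_m=\sum_i m_i(m_i-1)/2 .$$
We write $\varepsilon_i$ for the standard basis vectors of $\mathbb Z^{I^H}$.

Now take $H=\langle g\rangle\ne1$, and let $\gamma\in\Gamma$ lie over $g$. The algebra $\mathcal A=H^*(X^g;\mathbb C)$ is commutative of dimension $|I^g|+2$. For $i\in I^g$, let $u_i=\mathrm{ch}_\gamma(L_i)\in\mathcal A$. On each component, $u_i=\lambda e^{c_1(L_i)}$, where $\lambda$ is the eigenvalue of $\gamma$ on the fibre. We call $\lambda$ the *value* of $u_i$ there.

The equivariant index theorem [2] gives a functional $\tau(x)=\int_{X^g}x\,\Theta$, with $\Theta$ invertible, such that $\tau(u^m)=\rho_m(\gamma)$. By Poincaré duality the pairing $\tau(xy)$ is non-degenerate. The degree formula shows that:

- $\tau(u^m)=0$ if every $m_i$ is 0 or 1;
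- $\tau(u^m)$ is a root of unity of odd order if one $m_i$ is $-1$ or 2 and the others are 0 or 1.

**Lemma 2.3.**

1. *The elements $1$ and $u_i$, $i\in I^g$, form a basis of $\ker\tau$.*
2. *For distinct $i,j\in I^g$ there are unique scalars $a_{ij},a_{ji}$ with*
$$(u_i-a_{ij})(u_j-a_{ji})=0,$$
*and $a_{ij}=\tau(u_iu_j^2)/\tau(u_j^2)$.*
3. *The minimal polynomial $f_i$ of $u_i$ is cubic. Its roots are not all equal, they include every $a_{ij}$, and their sum is $\tau(u_i^3)/\tau(u_i^2)$.*
4. *If $i\notin I^g$, then $e_i\cdot F=0$ for every sphere $F\subset X^g$.*

*Proof.* Suppose that $\alpha+\sum\alpha_ku_k=0$. Multiplying by $u_k$ and applying $\tau$ gives $\alpha_k=0$, and then $\alpha=0$. A dimension count proves (1).

Since $u_iu_j\in\ker\tau$, we can expand it in this basis. Pairing with each $u_k$, and then with $u_i^{-1}$, gives
$$u_iu_j+\beta=a_{ji}u_i+a_{ij}u_j,\qquad \beta=a_{ij}\,\frac{\tau(u_i^{-1}u_j)}{\tau(u_i^{-1})},$$
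with $a_{ij},a_{ji}$ given by the stated formula. If $x,y$ are the values of $u_i,u_j$ on some component, then $xy+\beta=a_{ji}x+a_{ij}y$. All four terms are roots of unity of odd order, so the common sum is nonzero. Two pairs of unit complex numbers with the same nonzero sum coincide. Comparing their products gives $\beta=a_{ij}a_{ji}$. Uniqueness follows from (1), and this proves (2).

The elements $u_j-a_{ji}$, for $j\ne i$, are independent eigenvectors of $u_i$ lying in $\ker\tau$. Hence $\mathbb C[u_i]$ lies in the orthogonal complement of their span, which has dimension 3. The elements $1,u_i,u_i^2$ are independent by (1), so $f_i$ is cubic. Its roots are the values of $u_i$, and each has multiplicity at most two because the components of $X^g$ have dimension at most two. Applying $\tau$ to $f_i(u_i)=0$ gives the sum of the roots.

For (4), let $O$ be the orbit of $i$ and let $v=\mathrm{ch}_\gamma(\bigotimes_{k\in O}L_k)$. Twisting $\mathfrak s_0$ by this bundle, and possibly by one $L_j$ with $j\in I^g$, still gives index of degree zero. So $\tau(v)=\tau(vu_j)=0$ for all $j\in I^g$, and (1) implies that $v$ is a scalar. Thus $\sum_{k\in O}e_k\cdot F=0$, and all terms in this sum are equal. ∎

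Note that $b$ is a double root of $f_i$ exactly when $u_i$ has value $b$ on a fixed sphere $F$ with $e_i\cdot F\ne0$.

**Proposition 2.4.** *Let $H$ have odd order and let $i\in I^H$. Then $\theta_i=\rho_{3\varepsilon_i}/\rho_{2\varepsilon_i}$ is the character of a 3-dimensional representation $V_i$ of $\Gamma$, with the following properties.*

1. *The group $H$ acts effectively on $P(V_i)$. It has an abelian normal subgroup of index 1 or 3 generated by two elements.*
2. *If $\gamma$ lies over $g\neq1$, its eigenvalues on $V_i$ are the roots of $f_i$, with multiplicity.*
3. *If a linear character $\lambda$ is an eigenvalue of every element of $\Gamma$, then $V_i$ is a sum of linear characters, one of which is $\lambda$.*

*Proof.* The virtual character $\theta_i$ is positive of degree 3. The kernel $Z$ of $\Gamma\to H$ acts by the scalars through which it acts on $L_i$. After passing to a quotient we may assume that this character of $Z$ is faithful. By Lemma 2.3(3), $|\theta_i(\gamma)|<3$ for $\gamma\notin Z$.

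Let $\Phi$ be the preimage of the Fitting subgroup of $H$. Since $H$ is solvable, $\Phi/Z$ contains its centralizer in $H$. Since $\Phi$ is nilpotent, $\theta_i|_\Phi$ is the character of a representation $V$. It is faithful, and only $Z$ acts by scalars.

Suppose that $V$ is a sum of linear characters. Then $\Phi$ is abelian, and $\Gamma/\Phi$ acts faithfully on the set of these characters. Hence $[\Gamma:\Phi]$ is 1 or 3. Every irreducible character of $\Gamma$ is then induced from a linear one, so $\theta_i$ is a character.

Otherwise $V$ is irreducible. The Sylow subgroups of $\Phi$ for primes other than 3 act by scalars, and $V$ is induced from a normal subgroup of index 3. Thus $\Phi/Z=D\rtimes\langle t\rangle$, where $t$ permutes the coordinates cyclically and $D$ is a 3-group in the diagonal torus of $PU(3)$. This torus is $\mathbb C/\mathbb Z[\omega]$, with $t$ acting by a cube root of unity $\omega$. Its finite submodules are cyclic, so $\Phi/Z$ has two generators. By Burnside's basis theorem, $\Phi/Z$ has no automorphism of prime order greater than 3. Hence $H$ is a 3-group and $\Gamma=\Phi$.

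In both cases (1) follows. Moreover $V_i$ is either a sum of linear characters, or is induced from a normal subgroup of index 3 on which it has three distinct weights.

For (2), we have two triples of roots of unity of odd order with the same sum $s$. The Galois automorphism that squares these roots of unity shows that the sums of squares also agree. So do the second elementary symmetric functions, which equal $\bar s$ times the products. If $s\neq0$, the triples therefore coincide. If $s=0$, each triple consists of the three cube roots of a number. Then $\gamma^3\in Z$, and both numbers are the scalar by which $\gamma^3$ acts on $L_i$.

For (3), the sum case follows because $\Gamma$ is not a union of three proper subgroups. In the induced case, the same argument shows that $\lambda$ restricts to one of the three weights. This is impossible, since $\Gamma$ permutes them freely and fixes $\lambda$. ∎

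By (2), $V_i$ depends only on the action on $L_i$. It is therefore compatible with restriction to subgroups and with conjugation, and it is replaced by its dual if the sign of $e_i$ is changed.

For distinct $i,j\in I^H$, the scalars $a_{ij}$ are the values of the linear character $\rho_{\varepsilon_i+2\varepsilon_j}/\rho_{2\varepsilon_j}$, which we also denote by $a_{ij}$. By (3), it is a weight of $V_i$. In particular, *a group of odd order fixing two indices is abelian*.

## 3. The Tree of Invariant Classes

**Conventions.** In this section $H\ne1$ is abelian of odd order.

**Definition 3.1.** For distinct $i,j,k\in I^H$, we say that $k$ *separates* $i$ from $j$ if $a_{ki}\ne a_{kj}$. The *branches* at $k$ are the subsets of $I^H\setminus\{k\}$ on which $j\mapsto a_{kj}$ takes a given value. Two distinct indices are *adjacent* if no element of $I^H$ separates them.

By the uniqueness in Lemma 2.3(2), these notions do not depend on the signs of the $e_i$ or on the lifts. They are preserved by every diffeomorphism normalizing $H$. The ratio $a_{ki}/a_{kj}$ is a character of $H$, so separation for $H$ means separation for some cyclic subgroup.

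**Lemma 3.2.**

1. *If $k$ separates $i$ from $j$, then $a_{ik}=a_{ij}$.*
2. *If $l\neq k$ and $B$ is a branch at $k$ not containing $l$, then $B\cup\{k\}$ lies in a single branch at $l$.*
3. *Let $i,j\in I^H$ and $1\neq g\in H$. If $k\in I^g$ separates $i$ from $j$ for $\langle g\rangle$, then $k\in I^H$.*

*Proof.* Consider an element at which $a_{ki}\neq a_{kj}$. Then $u_i-a_{ik}$ and $u_j-a_{jk}$ are eigenvectors of $u_k$ with different eigenvalues, so their product is zero. By uniqueness, $a_{ik}=a_{ij}$ at this element. Such elements form the complement of a proper subgroup, and so generate $H$. This proves (1), and (2) follows.

For (3), work in $I^g$. For an index $k$ separating $i$ from $j$, let $h(k)$ be the size of the branch at $k$ containing $i$. Let $k'\ne k$ be another such index. If $k'$ is outside that branch, then $h(k')>h(k)$ by (2). If it is inside, then $k$ separates $k'$ from $j$, so $a_{k'k}=a_{k'j}\ne a_{k'i}$, and (2) gives $h(k)>h(k')$. Thus $h$ is injective. It is also $H$-invariant, so $H$ fixes $k$. ∎

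The next lemma shows that adjacent classes fit together as the summands of a connected sum do.

**Lemma 3.3.** *Let $i,j\in I^H$ be adjacent, and write*
$$V_i=a_{ij}(1+\chi_1+\chi_2),\qquad V_j=a_{ji}(1+\psi_1+\psi_2),$$
*where the $\chi$'s and $\psi$'s are characters of $H$. After reordering, one of the following holds.*

(a) *All four characters are non-trivial, $\psi_1=\chi_1^{-1}$ and $\psi_2=\chi_2$. The index $i$ is the only one in its branch at $j$ that is adjacent to $j$.*

(b) *We have $\chi_2=\psi_2=1$ and $\psi_1=\chi_1^{\pm1}$, and $H$ is cyclic. There is exactly one sphere $F\subset X^H$ with $e_j\cdot F\ne0$, and it also satisfies $e_i\cdot F\neq0$.*

*Proof.* Fix $1\ne g\in H$. By Lemma 3.2(3), no element of $I^g$ separates $i$ from $j$. Put
$$z_i=u_i-a_{ij},\qquad z_j=u_j-a_{ji},\qquad z_k=u_k-a_{ki}=u_k-a_{kj}$$
for the other $k\in I^g$. The orthogonal complement of the span of all the $z$'s has dimension 2 and contains 1. Let
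$$N_i=z_i(z_i-\alpha_i),\qquad \alpha_i=\tau(z_i^3)/\tau(z_i^2),$$
and define $N_j$ likewise.

The element $N_i$ is orthogonal to $z_i$ by construction. It is orthogonal to every other $z_k$, because $z_k$ is an eigenvector of $u_i$ in $\ker\tau$. The same holds for $N_j$. Since $\tau(N_i)=\tau(u_i^2)\ne0$, we have
$$N_j=\kappa N_i+\delta,\qquad \kappa=\tau(u_j^2)/\tau(u_i^2),\quad \delta\in\mathbb C .$$
Multiply by $z_i$ and by $z_j$, using $z_iz_j=0$. This gives $z_i(\kappa N_i+\delta)=0$ and $z_j(N_j-\delta)=0$, which are the cubic equations of $z_i$ and $z_j$. By Proposition 2.4(2),
$$\kappa\, a_{ij}^2(\chi_1-1)(\chi_2-1)=\delta=-a_{ji}^2(\psi_1-1)(\psi_2-1)\tag{3.1}$$
at $g$. Letting $g$ vary, we obtain an identity of functions
$$(\chi_1-1)(\chi_2-1)=-\eta\,(\psi_1-1)(\psi_2-1),$$
where $\eta$ is a linear character of $\Gamma$.

Suppose that $\chi_1,\chi_2\ne1$. There is no cancellation between the positive and negative terms on the left. Linear independence of characters gives $\psi_1,\psi_2\ne1$ and
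$$\{1,\chi_1\chi_2\}=\{\eta\psi_1,\eta\psi_2\},\qquad \{\chi_1,\chi_2\}=\{\eta,\eta\psi_1\psi_2\}.$$
After reordering, $\eta=\chi_1$ and $\eta\psi_1=1$. This yields the formulas in (a).

If $l\ne i$ were adjacent to $j$ and in the same branch, then $a_{jl}=a_{ji}$ and $a_{il}=a_{ij}$. Hence $z_lz_j=z_lz_i=0$, and so $\delta z_l=0$. Then $\delta=0$ for every $g$, contradicting (3.1).

Otherwise we may assume $\chi_2=\psi_2=1$. Then $\chi_1$ and $\psi_1$ are faithful, so $H$ is cyclic. Take $g$ to be a generator. We have $\delta=0$, so $N_j=\kappa N_i$, and both $z_i$ and $z_j$ annihilate $N_i$. For any other $k$, either $a_{ik}=a_{ij}$, or $i$ separates $j$ from $k$ and $a_{jk}=a_{ji}$. So $z_k$ annihilates $z_i$ or $z_j$, and hence annihilates $N_i$.

Thus $N_i$ is supported on components where every $z_k$ has constant term zero. The elements $1$, $z_k$ and $N_i$ span $\mathcal A$, so there is only one such component $F$. On $F$ we have $N_i=-\alpha_iz_i$ and $N_j=-\alpha_jz_j$, where $\alpha_i=a_{ij}(\chi_1-1)$ and $\alpha_j=a_{ji}(\psi_1-1)$. Therefore $F$ is a sphere, and
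$$|\chi_1(g)-1|\,|e_i\cdot F|=|\psi_1(g)-1|\,|e_j\cdot F|\neq0 .$$
On any fixed sphere $F'$ with $e_j\cdot F'\ne0$, the value of $u_j$ is the double root $a_{ji}$, so $N_j$ is nonzero there. Hence $F'=F$.

Finally, multiplying the displayed equation over all generators $g$ gives $|e_i\cdot F|=|e_j\cdot F|$. It follows that $\psi_1=\chi_1^{\pm1}$. ∎

**Proposition 3.4.** *Let a finite group $G$, of any order, act on $X$. Suppose that $A\neq1$ is a normal elementary abelian $p$-subgroup with $p$ odd. Then $G$ preserves a set of one or two elements of $I^A$, or a set of one or two components of $X^A$.*

*Proof.* If $I^A$ is empty, apply Lemma 2.1(3). Otherwise let $m(k)$ be the size of a largest branch at $k\in I^A$, and let $B$ be the set on which $m$ is minimal. The group $G$ preserves $B$, so we may assume $|B|\ge3$.

Suppose that $k$ separates $l,l'\in B$. A largest branch at $k$ misses one of them, say $l$, and Lemma 3.2(2) gives $m(l)>m(k)$. This is a contradiction. Hence the elements of $B$ are pairwise adjacent, and for each $j\in B$ the others lie in a single branch at $j$.

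Case (a) of Lemma 3.3 is therefore excluded. By case (b), there is a unique sphere in $X^A$ pairing non-trivially with $e_j$, and it is the same for all $j\in B$. The group $G$ preserves this sphere. ∎

## 4. Proof of Theorem A

We may assume $G\ne1$. Since $G$ is solvable, Proposition 3.4 applies to a minimal normal subgroup. A group of odd order acting on a two-element set or on a 2-sphere has a fixed point. Hence $G$ fixes an index or a point of $X$.

In the first case $G\subset PU(3)$ by Proposition 2.4. In the second, $G$ lies in a maximal torus of $SO(4)$, and so embeds in $PU(3)$ as well. In either case $G$ has an abelian normal subgroup of index at most 3 generated by two elements.

It remains to construct the model. Suppose first that $G$ fixes an index $r$. We use one summand $P(V_i)$, oriented as $\overline{\mathbb{CP}}{}^2$ and acted on by $G_i$, for each $i\in I$. All choices below are made for orbit representatives and then translated by $G$. The summands with trivial stabilizer will be attached to $P(V_r)$ along free orbits.

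**The parent of an index.** Let $i\ne r$ have stabilizer $H\ne1$. Since $H$ fixes $i$ and $r$, it is abelian. Consider $r$ together with the elements of $I^H$ separating $i$ from $r$. Among these choose $j=\pi(i)$ so that the branch at $j$ containing $i$ is as small as possible.

We claim that $i$ and $j$ are adjacent. Suppose that $k$ separates them. By Lemma 3.2(2), the branch at $k$ containing $i$ is smaller than that at $j$. So it suffices to show that $k$ separates $i$ from $r$. This is clear if $j=r$. Otherwise Lemma 3.2(1) gives $a_{jk}=a_{ji}\ne a_{jr}$. Thus $j$ separates $k$ from $r$, and $a_{kr}=a_{kj}\neq a_{ki}$, as required.

We have $G_j\supseteq G_i$. If equality holds and $j\neq r$, Lemma 3.2(2) shows that the branch at $j$ containing $r$ is smaller than the branch at $i$ containing $r$. Iterating $\pi$ therefore leads to $r$.

**The attaching points.** Choose $H$-fixed points $p_i\in P(V_i)$ and $q_i\in P(V_j)$ of weights $a_{ij}$ and $a_{ji}$. Their tangent representations are $\chi_1+\chi_2$ and $\psi_1+\psi_2$. By Lemma 3.3, there is an orientation-reversing isomorphism between these as real representations.

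If $j\ne r$, then $H$ acts on the line $p_j$ with weight $a_{j\pi(j)}=a_{jr}\neq a_{ji}$, so $q_i\ne p_j$. We must arrange that the stabilizer of $q_i$ in $G_j$ is exactly $H$, and that the points $q_i$ are distinct.

In case (a) of Lemma 3.3, the point $q_i$ is determined by its weight. Its stabilizer $K\supseteq H$ is a subgroup of $U(2)$ of odd order, and so is abelian. Thus $K$ acts on $I^H$, preserving $j$, adjacency and the weight $a_{ji}$. By the uniqueness in (a), $K$ fixes $i$, and $K=H$. If another index of type (a) used the same point, it would have the same stabilizer and the same weight. By uniqueness again it would equal $i$.

In case (b), we can choose $q_i$ anywhere on a projective line $\ell$. All but finitely many points of $\ell$ have the same stabilizer $K\supseteq H$ in $G_j$, and $K$ is cyclic. A generator $k$ of $K$ has a double eigenvalue on $V_j$. So there is a sphere $F'\subset X^k$ with $e_j\cdot F'\neq0$. It is fixed by $H$, and hence is the sphere $F$ of Lemma 3.3. Then $e_i\cdot F'\neq0$, and Lemma 2.3(4) shows that $k$ fixes $i$. Thus $K=H$. We choose the points of type (b) generically, so that their orbits avoid all other attaching points.

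Now attach $P(V_i)$ to $P(V_{\pi(i)})$ at $p_i$ and $q_i$, working outwards from $r$. The result is a linear model whose second cohomology is the permutation lattice on $I$.

**The case $I^G=\emptyset$.** Here $G$ is abelian and fixes a point $x$. Blow up $x$ equivariantly, let $r$ be the new index, and apply the construction above.

Away from the exceptional sphere, $L_r$ is trivial and $\Gamma$ acts on it by a linear character $\lambda$. Near that sphere every other $L_k$ is trivial. Hence $(u_r-\lambda)(u_k-c)=0$ for a scalar $c$, and $a_{rk}=\lambda$ whenever it is defined. Every $g\ne1$ has a fixed point in $X$ other than $x$, by Lemma 2.1(1), so $\lambda$ is always a root of $f_r$. Proposition 2.4(3) gives $V_r=\lambda\oplus V'$.

An attaching point of type (a) in $P(V_r)$ would be the point $[\lambda]$. Its stabilizer is $G$, so this would contradict $I^G=\emptyset$. The lines of type (b) pass through $[\lambda]$. We can therefore choose all the attaching points in the affine chart $P(V_r)\setminus P(V')$. Replacing $P(V_r)$ by the one-point compactification of this chart gives a linear model, based on $S^4$, for the original action. ∎

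## 5. Groups of Even Order

An element of even order may send $e_i$ to $-e_i$, and then it preserves no spin$^c$ structure with $c_1^2=-|I|$. For 2-groups we use the $G$-signature theorem instead.

**Proposition 5.1.** *A finite 2-group $G$ acting on $X$ has an orbit of size at most 8.*

*Proof.* Assume $G\ne1$. The smallest orbit size $d$ is a power of 2 and divides all the others. Let $z$ be a central involution, and let $F$ be the 2-dimensional part of $X^z$. Since $X$ is negative definite, the Lefschetz formula and the $G$-signature theorem [2] give
$$\chi(X^z)+F\cdot F=2,\tag{5.1}$$
where $F\cdot F$ is the normal Euler number. An equivariant triangulation shows that $d$ divides $\chi(X^z)$.

Let $F_0$ be a component of $F$, with stabilizer $G_0$ and cyclic pointwise stabilizer $K$. We claim that $d$ divides $4[G:G_0]\,F_0\cdot F_0$.

If $|K|\ge4$, then $F_0$ is a sphere by Lemma 2.1(2). A 2-group acting on a sphere has an orbit of size at most 2, so $d$ divides $2[G:G_0]$.

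If $|K|=2$, pull the normal bundle back to the orientation double cover of $F_0$. This gives a complex line bundle $\nu$, and $\nu^2$ is a $G_0/K$-equivariant bundle of degree $4F_0\cdot F_0$. The group $G_0/K$ preserves the orientation of the cover and acts freely outside a finite set. So $\nu^2$ has an invariant section with isolated zeros. Its degree is therefore an integer combination of sizes of $G_0$-orbits in $F_0$, which proves the claim.

Summing over the orbits of components and using (5.1), we find that $d$ divides 8. ∎

We use the following reduction, which depends on the classification of finite simple groups.

**Theorem 5.2** (Mundet i Riera and Turull [16, Theorem 3.8]). *Let $\mathcal G$ be a class of finite groups closed under taking subgroups. Suppose that every $T\in\mathcal G$ that is a product of two Sylow subgroups, one of them normal and either possibly trivial, has an abelian subgroup of index at most $M$ generated by $d$ elements. Then the same holds for every group in $\mathcal G$, with some other constant in place of $M$.*

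*Proof of Theorem B.* Let $\mathcal G$ be the class of finite groups acting on definite manifolds. Below, "bounded" means bounded by an absolute constant.

Groups of odd order were treated in Section 4. A 2-group in $\mathcal G$ has a subgroup of index at most 8 embedding in $SO(4)$, by Proposition 5.1. By Jordan's theorem for $SO(4)$, it has a subgroup of bounded index in a maximal torus. In particular it has a bounded number of generators.

It remains to consider $T=PQ$, where $Q$ is a 2-group, $P$ is a $p$-group with $p$ odd, and one of them is normal.

Suppose that $Q$ is normal. By Burnside's basis theorem, $P/C_P(Q)$ acts faithfully on the Frattini quotient of $Q$, and so has bounded order. Thus $C_P(Q)\times Q$ has bounded index. It has an abelian subgroup of bounded index whose two Sylow subgroups each have two generators, and which therefore has two generators.

Suppose that $P$ is normal. Let $P_0=P$ if $P$ is abelian, and let $P_0$ be the Frattini subgroup otherwise. By Section 4, $P_0$ is abelian, has two generators, and has bounded index in $P$. We may assume $P_0\neq1$. Let $A$ be the subgroup of its elements of order dividing $p$.

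By Proposition 3.4, a subgroup $T'$ of index at most 2 preserves a component of $X^A$ or an index $i\in I^A$. In either case $T'$ preserves the isomorphism class of a faithful representation of $A$ of dimension at most 9. In the first case this is the complexified tangent representation, and in the second it is $V_i\otimes V_i^*$. The weights of this representation generate the character group of $A$, and $T'$ permutes them. So the image of $T'$ in $\operatorname{Aut}(A)$ has order at most $9!$.

Hence $C_Q(A)$ has bounded index in $Q$. An automorphism of the abelian group $P_0$ of order prime to $p$ is trivial if it is trivial on $A$. Thus $P_0\times C_Q(A)$ is a subgroup of bounded index, and we conclude as before. Theorem 5.2 completes the proof. ∎

## 6. An Infinite Family of Examples

The following example shows that Theorem A detects information invisible to cyclic subgroups.

**Example 6.1.** Let $p$ be an odd prime and $G=\mathbb Z/p\times\mathbb Z/p$. The subgroups of order $p$ form a projective line over $\mathbb F_p$. Choose four distinct ones $K_1,\dots,K_4$, and consider the permutation lattice
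$$\Lambda=\mathbb Z^2\oplus\bigoplus_{k=1}^4\mathbb Z[G/K_k]$$
of rank $4p+2$.

Each cyclic subgroup of $G$ permutes the basis with only fixed elements and free orbits. Its action is therefore realized by attaching projective planes at fixed points and along free orbits. We claim that the action of $G$ is realized if and only if $K_1,\dots,K_4$, in some order, have cross-ratio $-1$.

By Theorem A it suffices to examine linear models. The two invariant summands are joined at points with tangent representations $\chi_1+\chi_2$ and $\chi_1^{-1}+\chi_2$, where $\chi_1,\chi_2$ form a basis of the character group. The stabilizers of order $p$ in their connected sum are exactly
$$\ker\chi_1,\qquad\ker\chi_2,\qquad\ker(\chi_1\chi_2^{-1}),\qquad\ker(\chi_1\chi_2).$$
These have cross-ratio $-1$. Attaching summands with stabilizer of order $p$ creates no new stabilizers of that order, so the $K_k$ must be these four subgroups. Conversely, attaching one orbit of summands along each of the four singular spheres realizes $\Lambda$.

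For every $p\geq7$ there are quadruples that do not have cross-ratio $-1$ in any order. Each gives a group of isometries of $H^2(\#^{4p+2}\overline{\mathbb{CP}}{}^2;\mathbb Z)$ that is not realized on any definite manifold, although all its cyclic subgroups are.

*Proof of Corollary C.* A linear model of rank $n$ is a smooth action on $\#^n\overline{\mathbb{CP}}{}^2$, so the first assertion follows from Theorem A. A non-abelian simple group with a proper subgroup of index at most $C$ embeds in the symmetric group on $C$ letters. The second assertion now follows from Theorem B. ∎
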